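\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Bases do not detect superreflexivity]{The bases of a Banach space do not detect superreflexivity}
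\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-normalized basic sequences in superreflexive spaces satisfy the Gurarii--James estimates, whereas every non-superreflexive space contains a basic sequence whose conditionality constants $k_m$ grow linearly. Zippin's characterization of reflexivity suggests that, in a space with a basis, such a sequence can be chosen to span the whole space. We show that this is false. We construct a non-superreflexive Banach space with a basis in which every Schauder decomposition satisfies the Gurarii--James estimates. In particular, each of its bases has $k_m=O(m^\alpha)$ for some $\alpha<1$. On the same space the ergodic averages of power-bounded operators have a uniformly bounded number of fluctuations. In the positive direction, a space $\YY$ with a basis is non-superreflexive if and only if $\ell_2(\YY)$ has a basis with $k_m\approx m$.
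\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Suppose that $\BB=(\xx_n)_{n=1}^\infty$ is a Schauder basis of a real or complex Banach space, with coordinate functionals $(\xx_n^*)_{n=1}^\infty$. Its \textit{conditionality constants} are
\[
k_m[\BB]=\sup_{|A|\le m}\Big\Vert \sum_{n\in A}\xx_n^*\otimes\xx_n\Big\Vert,\quad m\in\NN.
\]
They are bounded exactly when $\BB$ is unconditional, and they never grow faster than a multiple of $m$. Superreflexivity rules out the extreme rate.

\begin{theorem}[Gurarii and Gurarii \cite{GG}, James \cite{J1}]\label{thm:GJ}
If $\BB=(\xx_n)_{n=1}^\infty$ is a semi-normalized basic sequence in a superreflexive space, there are $2\le q<\infty$ and $C$ such that
\begin{equation}\label{eq:GJ}
\frac1C\Big(\sum_n|a_n|^q\Big)^{1/q}\le\Big\Vert\sum_n a_n\xx_n\Big\Vert\le C\Big(\sum_n|a_n|^{q'}\Big)^{1/q'}
\end{equation}
for all finitely supported $(a_n)$, where $1/q+1/q'=1$. Consequently $k_m[\BB]\le C^2m^{1-2/q}$.
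\end{theorem}

Albiac, Ansorena and Wojtaszczyk proved a strong converse.

\begin{theorem}[\cite{AAW}]\label{thm:AAW}
Every non-superreflexive Banach space contains a basic sequence $\BB$ with $k_m[\BB]\approx m$.
\end{theorem}

As is pointed out in \cite{AADK1} for the parallel results on quasi-greedy bases, a theorem of this kind says nothing about the bases of the space itself. Bases with $k_m\approx m$ have been built in a number of particular non-superreflexive spaces (see \cite{AAW,AADK1,AADK2}). Does every non-superreflexive space with a basis have one? Does it at least have a normalized basis for which \eqref{eq:GJ} fails?

Classical results point to a positive answer. Pe{\l}czy\'nski and Singer \cite{PS} showed that every space with a basis has a conditional one. For reflexivity, the passage from basic sequences to bases was made by Zippin.

\begin{theorem}[\cite{Z}]\label{thm:Zippin}
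A Banach space with a basis is reflexive provided that all its bases are shrinking, or that all its bases are boundedly complete.
\end{theorem}

Our main result is that both questions have a negative answer, so that Theorem~\ref{thm:Zippin} has no superreflexive counterpart. Call a finite sequence of projections $(P_n)$ a \textit{$K$-chain} if $P_uP_v=0$ for $u\ne v$ and $\Vert P_u+\dots+P_v\Vert\le K$ for $u\le v$.

\begin{theorem}\label{thm:main}
Over either scalar field there is a non-superreflexive Banach space $\XX$ with a basis which has the following property. For every $K$ there are $2\le q<\infty$ and $C$ such that
\[
\frac1C\Big(\sum_n\Vert P_nf\Vert^q\Big)^{1/q}\le\Big\Vert\sum_nP_nf\Big\Vert\le C\Big(\sum_n\Vert P_nf\Vert^{q'}\Big)^{1/q'}
\]
for every $K$-chain $(P_n)$ on $\XX$ and every $f\in\XX$. In particular, every semi-normalized basis $\BB$ of $\XX$, or of a complemented subspace of $\XX$, satisfies \eqref{eq:GJ} and has $k_m[\BB]=O(m^\alpha)$ for some $\alpha<1$.
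\end{theorem}

Thus none of the basic sequences given by Theorem~\ref{thm:AAW} need be complemented. The expected characterization becomes true if we pass to an $\ell_2$-sum.

\begin{theorem}\label{thm:l2}
A Banach space $\YY$ with a basis is non-superreflexive if and only if $\ell_2(\YY)$ has a basis $\BB$ with $k_m[\BB]\approx m$.
\end{theorem}

Fonf, Lin and Wojtaszczyk \cite{FLW} used Theorem~\ref{thm:Zippin} to prove that a space with a basis is reflexive if and only if the averages $A_n=\frac1n\sum_{u<n}T^u$ converge strongly for every power-bounded operator $T$ on it. The uniform version of convergence is a bound on the number of fluctuations; see \cite{AR} for such bounds in uniformly convex spaces. Our space shows that this uniform version does not imply superreflexivity.

\begin{theorem}\label{thm:ergodic}
For the space $\XX$ of Theorem~\ref{thm:main} and all $M,\varepsilon>0$ there is $N$ with the following property. If $T$ is an operator on $\XX$ with $\sup_{n\ge0}\Vert T^n\Vert\le M$, if $\Vert f\Vert\le1$, and if $n_1\le n_1'\le\dots\le n_N\le n_N'$, then $\Vert A_{n_u}f-A_{n_u'}f\Vert<\varepsilon$ for some $u$.
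\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:ergodic} come from a single fact, Theorem~\ref{thm:nocut}: no operator of moderate norm on $\XX$ can cut in two a long sequence that witnesses non-superreflexivity. The space is built in Section~\ref{sec:space}. We start from the spaces of Pisier and Xu \cite{PX}, which interpolate between bounded variation and the supremum norm, and insert in the interpolation norm a weight with values in a group of triangular operator matrices. The result is an iterated twisted sum, in the spirit of \cite{KP,R}. In Section~\ref{sec:traces} we show that the weight forces every operator to nearly commute with certain signed permutations. We then compute its averaged traces by a telescoping argument of the kind introduced by Enflo \cite{E} (see also \cite{Sz}). Section~\ref{sec:cut} proves Theorem~\ref{thm:nocut}, using Ramsey's theorem and averaging in the manner of Brunel and Sucheston \cite{BS}. The three theorems above are deduced in Section~\ref{sec:final}.

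We refer to \cite{P} for superreflexivity and to \cite{BL} for real interpolation. Pairings are bilinear, and $g^*$ is the transpose of $g$. In Sections~\ref{sec:space}--\ref{sec:cut} we fix $r=31$, and $\alpha\lesssim\beta$ means that $\alpha\le C\beta$ with an absolute constant $C$. For sets of integers, $A<B$ means $\max A<\min B$.

\section{Twisting the Pisier--Xu construction}\label{sec:space}

\noindent We begin with the weight. Let $\Alg$ be a unital normed algebra, and consider upper triangular $r\times r$ matrices over $\Alg$ with unit diagonal. A \textit{step} is a matrix $I+gE_{h,h+1}$ with $\Vert g\Vert\le1$, where the $E_{hk}$ are the matrix units. The identity is a step, and so is the inverse of a step. If $w$ is a product of $n$ steps, then
\begin{equation}\label{eq:steps}
\Vert w_{hk}\Vert\le n^{k-h},\quad h<k.
\end{equation}
The dilation $\Delta_tw=(t^{k-h}w_{hk})_{h,k}$ is multiplicative, and for $t\in\NN$ it maps a step to its $t$-th power. For $x,y\in\ZZ^{\{2,\dots,r-1\}}$ and $z\in\Alg$ put
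\[
w(x,y,z)=I+\sum_{h=2}^{r-1}(x_hE_{1h}-y_hE_{hr})+zE_{1r}.
\]
Its first row is $(1,x,z)$, and the last column of its inverse is $(-x\cdot y-z,y,1)$. Given $g_1,\dots,g_8$ in the unit ball of $\Alg$, the \textit{test matrices} are the matrices $w(x,y,z)$ with all $x_h,y_h,z\in\{0,1,2\}$, together with $w(0,0,g_1),\dots,w(0,0,g_8)$.

\begin{lemma}\label{lem:loop}
There is an absolute constant $C_0\in\NN$ such that, for all $t\in\NN$ and $g_1,\dots,g_8$ as above, some $C_0t$-periodic sequence of matrices $(\pi(n))_{n\in\ZZ}$ satisfies:
\begin{itemize}
\item[(a)] $\pi(-1)=\pi(0)=I$, and every $\pi(n+1)\pi(n)^{-1}$ is a step;
\item[(b)] for every $o\in\ZZ$ and every test matrix $w$ there is $n$ with $\pi(n)=\pi(n+o)=\Delta_tw$.
\end{itemize}
\end{lemma}

\begin{proof}
The steps $I\pm E_{h,h+1}$ generate the integer unitriangular matrices, and $w(0,0,g)$ is the commutator of $I+gE_{12}$ and $I+E_{2r}$. So each test matrix is a product of $n_0$ steps, with $n_0$ absolute.

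Colour $\ZZ/Q\ZZ$ at random with $c=3^{2r-3}+8$ colours, one for each test matrix. For $o\ne0$ there are at least $Q/3$ disjoint pairs $\{s,s+o\}$. Hence, once $cQ(1-c^{-2})^{Q/3}<1$, there is a colouring in which each colour class contains a pair $\{s,s+o\}$ for every $o$.

Divide $\ZZ$ into the slots $[6n_0ts,6n_0t(s+1))$, and let $w$ be the colour of $s$. In the $s$-th slot let $\pi$ start at $I$, reach $\Delta_tw$ in $n_0t$ steps, keep that value at $4n_0t$ consecutive points, and return to $I$ at the last point of the slot. Then (a) holds, and $\pi$ has period $C_0t$ with $C_0=6n_0Q$. For (b), write $o=6n_0to_1+o_2$ with $|o_2|\le3n_0t$ and use two slots $s$ and $s+o_1$ of colour $w$.
\end{proof}

Put $t_\ell=2^{4^\ell}$, $L_0=1$ and $L_\ell=3C_0t_\ell L_{\ell-1}$. Then
\begin{equation}\label{eq:L}
t_{\ell+1}=t_\ell^4,\qquad t_\ell\le L_\ell\lesssim t_\ell^2,\qquad\ell\in\NN.
\end{equation}
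Our index set $\Gamma$ is the disjoint union of the \textit{blocks}
\[
\Gamma_p=B_p\times\{0,1\}^{2L_p}\times\{0,\dots,2^p-1\},\qquad B_p=\{0,1\}^{2(p+2)L_p},\quad p\in\NN.
\]
We write its points as $\gamma=(\beta,\omega,n)$ and call $n$ the \textit{position}. The position will carry the failure of superreflexivity, $\omega$ will supply many disjoint copies of a vector, and $\beta$ is needed to obtain a basis. A \textit{band} is the set of points of a block for which $\beta$ lies in one orbit of the cyclic shift of bits. Let $\EE$ be the space of finitely supported scalar functions on $\Gamma$. We denote by $\Pi_p$, $\Pi_{\ge p}$ and $\Pi_{>p}$ the restrictions to the indicated blocks, and by $1_\beta$ the restriction to the points with first coordinate $\beta$.

For each \textit{scale} $j=0,1,2,\dots$ put
\[
\nu_p(j)=\min\{p,\max\{0,\lfloor j/L_p\rfloor-2\}\}.
\]
A \textit{$j$-segment} of $\Gamma_p$ is obtained by fixing $\beta$ and $\omega$ and letting $n$ run over a dyadic interval of length $2^{\nu_p(j)}$. For $f\in\EE$ let
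\[
D_jf(\gamma)=f(\gamma)-f(\gamma^-),
\]
where $\gamma^-$ precedes $\gamma$ in its $j$-segment, and $f(\gamma^-)=0$ if $\gamma$ is the first point. Then $\Vert f\Vert_\infty\le\Vert D_jf\Vert_1\le2\Vert f\Vert_1$. Halving the segments changes $\Vert D_jf\Vert_1$ by a factor of at most $2$. Therefore, if $f=\Pi_{\ge\ell}f$,
\begin{equation}\label{eq:D}
\begin{aligned}
\Vert D_if\Vert_1&\le2^{1+|i-j|/L_\ell}\Vert D_jf\Vert_1,\\
\Vert(D_i^*)^{-1}f\Vert_\infty&\le2^{1+|i-j|/L_\ell}\Vert(D_j^*)^{-1}f\Vert_\infty,
\end{aligned}
\end{equation}
the second estimate being dual to the first. Define
\begin{align*}
J_j(f)&=\max\{2^{-j}\Vert D_jf\Vert_1,\ 2^j\Vert f\Vert_\infty\},\\
K_j(f)&=\inf\{2^{-j}\Vert D_ju\Vert_1+2^j\Vert v\Vert_\infty\colon f=u+v\}.
\end{align*}
Let $J_j^\#$ be the norm dual to $K_j$, and $K_j^\#$ the norm dual to $J_j$. Thus $J_j^\#(f)=\max\{2^{-j}\Vert f\Vert_1,2^j\Vert(D_j^*)^{-1}f\Vert_\infty\}$.

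A \textit{string} is a finitely nonzero sequence $a=(a_j)_{j\ge0}$ in $\EE$. We put
\[
\Vert a\Vert_J=\Big(\sum_jJ_j(a_j)^2\Big)^{1/2},\qquad\Vert a\Vert_K=\Big(\sum_jK_j(a_j)^2\Big)^{1/2}.
\]
If $\varrho$ reverses the positions in each block, then $D_j^*=\varrho D_j\varrho$. So the string $\check b=(\varrho(D_j^*)^{-1}b_j)_j$ satisfies
\[
\Vert D_j\check b_j\Vert_1=\Vert b_j\Vert_1,\qquad J_j(\check b_j)=J_j^\#(b_j),\qquad K_j(\check b_j)=K_j^\#(b_j).
\]
This lets us treat vectors and functionals alike.

From now on $\Alg$ is the algebra of linear maps $g$ on $\EE$ that leave the span of each band invariant and for which
\[
\Vert g\Vert=\max\Big\{\Vert g\Vert_{\ell_\infty\to\ell_\infty},\ \sup_j\Vert D_jgD_j^{-1}\Vert_{\ell_1\to\ell_1}\Big\}<\infty.
\]
For strings $a$ and $b$ put
\begin{align*}
\PP(b,a)&=\sum_{i,j}(1+|i-j|)^r\sup_{\Vert g\Vert\le1}|\langle b_i,ga_j\rangle|,\\
\Phi(b,a)&=\big((1+|i-j|)^r\langle b_i,1_\beta a_j\rangle\big)_{i,j,\beta}.
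\end{align*}
Unimodular functions of $\beta$ have norm one in $\Alg$, so $\Vert\Phi(b,a)\Vert_1\le\PP(b,a)$.

\begin{lemma}\label{lem:pairing}
We have $\PP(b,a)\lesssim\Vert\check b\Vert_J\Vert a\Vert_J$. Moreover, for each $\varepsilon>0$ there are $R$ and $C_\varepsilon$ such that the terms of $\PP(b,a)$ with $|i-j|>R$ add up to at most $\varepsilon\Vert\check b\Vert_J\Vert a\Vert_J$, and the others to at most $C_\varepsilon\min\{\Vert\check b\Vert_J\Vert a\Vert_K,\Vert\check b\Vert_K\Vert a\Vert_J\}$.
\end{lemma}

\begin{proof}
Bound $|\langle b_i,ga_j\rangle|$ by $\Vert b_i\Vert_1\Vert a_j\Vert_\infty$ if $i\le j$, and by $\Vert\check b_i\Vert_\infty\Vert D_ia_j\Vert_1$ if $i>j$. Since $L_1\ge4$, \eqref{eq:D} gives
\[
|\langle b_i,ga_j\rangle|\le2\cdot2^{-3|i-j|/4}J_i(\check b_i)J_j(a_j).
\]
By \eqref{eq:D} and duality, the left-hand side is also at most $2\cdot4^{|i-j|}$ times either of $J_i(\check b_i)K_j(a_j)$ and $K_i(\check b_i)J_j(a_j)$. Now apply the Cauchy--Schwarz inequality on each diagonal $i-j=\text{const}$.
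\end{proof}

The \textit{generators of level $\ell$} are the following elements of $\Alg$.
\begin{itemize}
\item $g_1$ shifts the bits of $\omega$ cyclically, $g_2$ flips the first bit of $\omega$, and $g_3$ multiplies by $(-1)^{\omega_1}$.
\item $g_4$ shifts the bits of $\beta$ cyclically, and $g_5$ multiplies by $(-1)^{\beta_1}$.
\item $g_6=\Pi_\ell$, $g_7=2^{-\ell-1}\rho\,\Pi_\ell$ and $g_8=2^{-\ell-1}\rho_0\Pi_\ell$. Here $\rho$ shifts the position cyclically and $\rho_0$ restricts to position $0$.
\end{itemize}
The first five act on all blocks. If a map acts on $\Gamma_\ell$ through the position alone, vanishes on the other blocks, and is a contraction for $\Vert\cdot\Vert_\infty$, then its norm in $\Alg$ is at most $2^{\ell+1}$. So all the generators lie in the unit ball. Let $\pi_\ell$ be given by Lemma~\ref{lem:loop} for these generators and $t=t_\ell$, and put
\[
V_j=\pi_1(\lfloor j/L_0\rfloor)\,\pi_2(\lfloor j/L_1\rfloor)\,\pi_3(\lfloor j/L_2\rfloor)\cdots,\qquad j\ge0.
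\]
Only finitely many factors differ from $I$. Each $V_{j+1}V_j^{-1}$ is a step. Indeed, let $\ell$ be the largest integer with $L_{\ell-1}\mid j+1$. The factors of level less than $\ell$ equal $I$ at both $j$ and $j+1$, and those of level greater than $\ell$ do not change. For the same reason,
\begin{equation}\label{eq:V}
V_{(n+1)L_\ell}V_{nL_\ell}^{-1}\ \text{ is a step,}
\end{equation}
and the product of the factors of $V_j$ of level greater than $\ell$ is $V_{L_\ell\lfloor j/L_\ell\rfloor}$.

Let $W_j$ be the matrix that acts on the $p$-th block as $I$ if $j\le2L_p$, and as $V_jV_{2L_p}^{-1}$ if $j\ge2L_p$. Again $W_{j+1}W_j^{-1}$ is a step. These matrices act on $\EE^r$, whose coordinates we call \textit{layers}. We write $f\otimes\ee_k$ for $f\in\EE$ placed in the $k$-th layer. The norms $J_j$, $K_j$ and their duals extend to $\EE^r$ by taking $\ell_1$- and $\ell_\infty$-norms over all layers.

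\begin{definition}
The space $\XX$ is the completion of $\EE^r$ under
\[
\Vert f\Vert=\inf\Big\{\Big(\sum_jJ_j(W_jf_j)^2\Big)^{1/2}\colon f=\sum_jf_j\ \text{(a finite sum)}\Big\}.
\]
We write $\XX_k$ for the closed span of the first $k$ layers, and $\XX_0=\{0\}$.
\end{definition}

Strings give rise to vectors and functionals through
\[
U_ka=\sum_jW_j^{-1}(a_j\otimes\ee_k),\qquad U_k^\#b=\sum_iW_i^*(b_i\otimes\ee_k).
\]
Note that $U_ka\in\XX_k$ and that $U_k^\#b$ vanishes on $\XX_{k-1}$. By \eqref{eq:steps},
\begin{equation}\label{eq:pair}
|\langle U_h^\#b,U_ka\rangle|\le\PP(b,a),\qquad\langle U_k^\#b,U_ka\rangle=\sum_{i,j}\langle b_i,a_j\rangle.
\end{equation}
Hence
\begin{equation}\label{eq:U}
\Vert U_ka\Vert\le\Vert a\Vert_J,\qquad\Vert U_k^\#b\Vert_{\XX^*}\lesssim\Vert\check b\Vert_J.
\end{equation}
As $W_0=I$, the coordinate functionals are bounded, so $\Vert\cdot\Vert$ is a norm. Restriction to a union of bands commutes with every $D_j$ and $W_j$, so it is a contraction on $\XX$.

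The next lemma adapts the usual proof that the $J$- and $K$-methods agree.

\begin{lemma}\label{lem:rep}
Let $1\le k\le r$ and $f,\psi\in\EE^r$.
\begin{itemize}
\item[(a)] If $f\in\XX_k$, then $f=\sum_{h\le k}U_ha^h$ with $\Vert a^h\Vert_J\lesssim\Vert f\Vert$.
\item[(b)] If $\psi$ vanishes on $\XX_{k-1}$, then $\psi=\sum_{h\ge k}U_h^\#b^h$ with $\Vert\check b^h\Vert_J\lesssim\Vert\psi\Vert_{\XX^*}$.
\item[(c)] For each $\varepsilon>0$ there is $C_\varepsilon$ such that all strings satisfy $\Vert U_ka\Vert\le\varepsilon\Vert a\Vert_J+C_\varepsilon\Vert a\Vert_K$ and $\Vert U_k^\#b\Vert_{\XX^*}\le\varepsilon\Vert\check b\Vert_J+C_\varepsilon\Vert\check b\Vert_K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:U} and duality, $\sum_jK_j(W_jf)^2\lesssim\Vert f\Vert^2$. Choose splittings $W_jf=u_j+v_j$ that attain $K_j(W_jf)$. We can take them in the first $k$ layers and in the finitely many blocks that support $f$, with $u_0=0$ and with $v_j=0$ for large $j$. Put
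\[
f_j=W_{j+1}^{-1}u_{j+1}-W_j^{-1}u_j=W_j^{-1}v_j-W_{j+1}^{-1}v_{j+1}.
\]
Then $f=\sum_jf_j$. The two expressions for $f_j$, together with \eqref{eq:D}, give $J_j(W_jf_j)\lesssim K_j(W_jf)+K_{j+1}(W_{j+1}f)$. Let $a^h_j$ be the $h$-th layer of $W_jf_j$.

(b) The definition of the norm gives $\sum_jK_j^\#((W_j^*)^{-1}\psi)^2\le\Vert\psi\Vert_{\XX^*}^2$. Repeat the argument with $(W_j^*)^{-1}$, $K_j^\#$ and $J_j^\#$ in place of $W_j$, $K_j$ and $J_j$.

(c) Finitely supported functionals norm $\XX$. So this follows from (a), (b), \eqref{eq:pair} and Lemma~\ref{lem:pairing}.
\end{proof}

\begin{proposition}\label{prop:basis}
The space $\XX$ has a basis and is not superreflexive.
\end{proposition}

\begin{proof}
The bands, taken in all layers, give an unconditional finite-dimensional decomposition of $\XX$. We show that on each summand $\Vert\cdot\Vert$ is uniformly equivalent to $\Vert\cdot\Vert_2$. Then the unit vectors, listed band by band, form a basis.

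A band of $\Gamma_p$ has at most $2(p+2)L_p4^{L_p}2^p\le4^{2L_p}$ points, and on it $D_j=I$ and $W_j=I$ for $j\le2L_p$. Let $f\in\EE$ be supported there, and let $\alpha_1\ge\alpha_2\ge\cdots$ be the moduli of its coordinates. Let $a_0$ consist of the first coordinate in this order, and $a_j$ of those with rank in $(4^{j-1},4^j]$. For $j\ge1$ we have $J_j(a_j)=J_j^\#(a_j)\le2^j\alpha_{4^{j-1}}$, so $\Vert a\Vert_J=\Vert\check a\Vert_J\lesssim\Vert f\Vert_2$. Since $U_ka=U_k^\#a=f\otimes\ee_k$, every $f$ in a summand satisfies $\Vert f\Vert\lesssim\Vert f\Vert_2$ and $\Vert f\Vert_{\XX^*}\lesssim\Vert f\Vert_2$. Then also $\Vert f\Vert_2^2=\langle\bar f,f\rangle\lesssim\Vert f\Vert_2\Vert f\Vert$.

Now let $j=(p+2)L_p$, so that $\nu_p(j)=p$ and $|B_p|=4^j$. Fix $\omega$. For $0\le n<2^p$ let $f_n$ and $f_n'$ be $2^{-j}$ times the indicators of $B_p\times\{\omega\}\times[n,2^p)$ and $B_p\times\{\omega\}\times\{n\}$. Then $J_j(f_n)=J_j^\#(f_n')=1$. So the vectors $W_j^{-1}(f_n\otimes\ee_1)$ and the functionals $W_j^*(f_v'\otimes\ee_1)$ are uniformly bounded. Their pairing is $1$ if $n\le v$ and $0$ otherwise. Since $p$ is arbitrary, James' criterion \cite{J2} shows that $\XX$ is not superreflexive.
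\end{proof}

\section{Computing averaged traces}\label{sec:traces}

\noindent A \textit{form} is a bilinear function $F(b,a)$ of two strings. Bounded sequences $X=(X_i)$ and $Y=(Y_j)$ in $\Alg$ act on forms by
\[
(XFY)(b,a)=F\big((X_i^*b_i)_i,(Y_ja_j)_j\big),
\]
and elements of $\Alg$ act as constant sequences. This makes the forms a bimodule. Throughout this section $T$ is an operator on $\XX$ with $\Vert T\Vert\le1$, and $\TT$ is the $r\times r$ matrix of forms
\[
T_{hk}(b,a)=\langle U_h^\#b,TU_ka\rangle.
\]

\begin{definition}
A string $a$ is \textit{admissible} if $\Pi_pa_j=0$ whenever $j<3L_p$. Let $\ell\in\NN$ and $m=4^{L_\ell}$. An \textit{$\ell$-system} of \textit{lag} $\tau\in\{0,\dots,L_\ell\}$ is a family $(a^\iota)_{\iota=1}^m$ of admissible strings, supported on the blocks $p\ge\ell$, such that
\begin{equation}\label{eq:system}
\max_\iota\Vert D_ja_j^\iota\Vert_1\le2^{j-\tau}c_j,\qquad\Big\Vert\sum_\iota|a_j^\iota|\Big\Vert_\infty\le2^{\tau-j}c_j
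\end{equation}
for some $(c_j)$ with $\sum_jc_j^2\le1$. For a form $F$ we put
\[
|F|_\ell=\sup\Big|\frac1m\sum_{\iota=1}^mF(b^\iota,a^\iota)\Big|,
\]
where $(a^\iota)$ and $(\check b^\iota)$ range over $\ell$-systems of arbitrary, possibly different, lags.
\end{definition}

The definition of the norm of $\Alg$ gives
\begin{equation}\label{eq:module}
|XFY|_\ell\le\sup_i\Vert X_i\Vert\,|F|_\ell\,\sup_j\Vert Y_j\Vert.
\end{equation}

Adding $4^s$ members of a system raises the scale by $s$, so $T$ can be tested along a whole loop of the weight. In $O(t)$ steps the corner entry of the weight reaches the size $t^{r-1}$. This is the source of the next estimate.

\begin{lemma}\label{lem:comm}
For every $\ell$, every generator $g$ of level $\ell$ and every $k$,
\[
|gT_{kk}-T_{kk}g|_\ell\lesssim t_\ell^{-11},\qquad\text{and}\qquad|T_{hk}|_\ell\lesssim t_\ell^{-11}\quad\text{if }h>k.
\]
\end{lemma}

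\begin{proof}
Write $t=t_\ell$ and $L=L_\ell$. Fix lags $\tau$, $\tau'$ and two residue classes modulo $L$. Let $|\cdot|$ be defined like $|\cdot|_\ell$, but using only systems $(a^\iota)$ of lag $\tau$ whose scales $j$ lie in the first class, and systems $(\check b^\iota)$ of lag $\tau'$ whose scales $i$ lie in the second. This seminorm also satisfies \eqref{eq:module}. There are $L^2\lesssim t^4$ pairs of classes, so it suffices to prove the estimates for $|\cdot|$ with $t^{-15}$ in place of $t^{-11}$. Only scales $i,j\ge3L$ are involved.

For $0\le s<L$ put $j_s=j-\tau+s$ and $i_s=i-\tau'+s$. Define $\TT^s$ like $\TT$, with $W_{j_s}$ and $W_{i_s}$ in place of $W_j$ and $W_i$. We claim that
\begin{equation}\label{eq:Ts}
|T^s_{hk}|\lesssim1\quad\text{for all }h,k.
\end{equation}
Choose a random set $A\subseteq\{1,\dots,m\}$ with $4^s$ elements and independent random signs $\varepsilon_\iota$. Put $a=2^{-s}\sum_{\iota\in A}\varepsilon_\iota a^\iota$ and $b=2^{-s}\sum_{\iota\in A}\varepsilon_\iota b^\iota$. The mean of $T^s_{hk}(b,a)$ is $\frac1m\sum_\iota T^s_{hk}(b^\iota,a^\iota)$. By \eqref{eq:system} and \eqref{eq:D}, $J_{j_s}(a_j)\le4c_j$, and the analogous bound holds for $J^\#_{i_s}(b_i)$. So \eqref{eq:U} gives \eqref{eq:Ts}.

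If $\Pi_pa_j^\iota\ne0$, then $j_s\ge3L_p-L\ge2L_p$, and likewise for $i_s$. Hence, on the systems under consideration,
\begin{equation}\label{eq:conj}
\TT^s=(V_{i_s}V_i^{-1})_i\,\TT\,(V_jV_{j_s}^{-1})_j.
\end{equation}

There is an interval $\Sigma\subseteq\{0,\dots,L-1\}$ of $L/3=C_0tL_{\ell-1}$ integers on which $\lfloor i_s/L\rfloor$ and $\lfloor j_s/L\rfloor$ do not depend on $s$. For $s\in\Sigma$ put
\[
X_i=V_iV_{L\lfloor i_s/L\rfloor}^{-1},\qquad Y_j=V_jV_{L\lfloor j_s/L\rfloor}^{-1},\qquad\mathbf S=\Delta_{1/t}(X^{-1}\TT Y).
\]
As $|i-i_s|\le L$ and $|j-j_s|\le L$, \eqref{eq:V} shows that $X_i$ and $Y_j$ are products of at most $2C_0t+1$ steps.

Let $w$ be a test matrix of level $\ell$. As $s$ runs through $\Sigma$ in increments of $L_{\ell-1}$, the integers $\lfloor i_s/L_{\ell-1}\rfloor$ and $\lfloor j_s/L_{\ell-1}\rfloor$ run through a full period of $\pi_\ell$ with a constant difference. By Lemma~\ref{lem:loop}(b) there is $s\in\Sigma$ for which the factors of level $\ell$ of both $V_{i_s}$ and $V_{j_s}$ equal $\Delta_tw$. The same $s$ serves all $i$ and $j$ in our residue classes. For this $s$, \eqref{eq:conj} reads
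\[
\TT^s=u\,\Delta_t(w\mathbf Sw^{-1})\,v^{-1},
\]
where $u$ and $v$ collect the factors of lower level. They are products of at most $2C_0t^{1/4}$ steps. By \eqref{eq:steps} and \eqref{eq:Ts}, each entry of $\Delta_t(w\mathbf Sw^{-1})$ has seminorm $\lesssim t^{(r-1)/2}=t^{15}$. Looking at the corner, we obtain
\begin{equation}\label{eq:corner}
|(w\mathbf Sw^{-1})_{1r}|\lesssim t^{-15}.
\end{equation}

For $w=w(x,y,z)$ with scalar $z$, this corner is
\[
(1,x,z)\,\mathbf S\,(-x\cdot y-z,\,y,\,1)^{\mathsf T}.
\]
It is a polynomial of degree at most $2$ in each variable, so its values on $\{0,1,2\}^{2r-3}$ control its coefficients. For $1<h,k<r$, the coefficients of $1$, $y_k$, $x_h$, $z$, $x_hy_k$, $x_hz$, $y_kz$ and $z^2$ are
\[
S_{1r},\quad S_{1k},\quad S_{hr},\quad S_{rr}-S_{11},\quad S_{hk}-\delta_{hk}S_{11},\quad-S_{h1},\quad S_{rk},\quad-S_{r1}.
\]
Hence every entry of $\mathbf S-S_{11}I$ has seminorm $\lesssim t^{-15}$. For $w=w(0,0,g)$ the corner is $S_{1r}-S_{11}g+gS_{rr}-gS_{r1}g$, so \eqref{eq:corner} also gives $|gS_{11}-S_{11}g|\lesssim t^{-15}$.

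Finally, $\Delta_{1/t}\TT=(\Delta_{1/t}X)\,\mathbf S\,(\Delta_{1/t}Y^{-1})$. The outer factors are unitriangular, and their entries have norm $\lesssim1$ by \eqref{eq:steps}. So, up to entries of seminorm $\lesssim t^{-15}$, the matrix $\Delta_{1/t}\TT=(t^{h-k}T_{hk})$ is upper triangular with $S_{11}$ along the diagonal. Both estimates follow.
\end{proof}

To iterate Lemma~\ref{lem:comm} we need ever larger systems, and averaging provides them. Let $\omega'$ denote the first $2L_\ell$ bits of $\omega$. For $\xi,\eta\in\{0,1\}^{2L_\ell}$ let $g_{\xi,\eta}$ restrict to the blocks $p\ge\ell$, multiply by $(-1)^{\xi\cdot\omega'}$, and then add $\eta$ to $\omega'$ modulo $2$. Let $\Av_\ell F$ be the average of the forms $g_{\xi,\eta}^*Fg_{\xi,\eta}$.

\begin{lemma}\label{lem:split}
If $a$ and $b$ are admissible strings, then
\[
|(\Av_\ell F)(b,a)|\le5(L_\ell+1)\,|F|_\ell\,\Vert\check b\Vert_J\Vert a\Vert_J.
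\]
\end{lemma}

\begin{proof}
Write $L=L_\ell$. Let $a^{\sigma,\eta}$ be the part of $\Pi_{\ge\ell}a$ with $\omega'=\sigma$, moved to $\omega'=\eta$. Averaging over $\xi$ removes the cross terms, so
\[
(\Av_\ell F)(b,a)=\sum_\sigma4^{-L}\sum_\eta F(b^{\sigma,\eta},a^{\sigma,\eta}).
\]
Put $c_j=J_j(a_j)$ and $v_{j,\sigma}=\Vert D_ja_j^{\sigma,\eta}\Vert_1$, so that $\sum_\sigma v_{j,\sigma}\le2^jc_j$. Let $\tau(j,\sigma)$ be the largest integer $\tau\le L$ with $v_{j,\sigma}\le4^{-\tau}2^jc_j$, and put $c_{j,\sigma}=2^{-\tau(j,\sigma)}c_j$. The indices $\sigma$ with $\tau(j,\sigma)<L$ contribute at most $4$ to $\sum_\sigma4^{-\tau(j,\sigma)}$, and the others contribute at most $1$. Thus $\sum_{j,\sigma}c_{j,\sigma}^2\le5\Vert a\Vert_J^2$.

For fixed $\sigma$ the functions $(a_j^{\sigma,\eta})_\eta$ are disjointly supported. So they satisfy \eqref{eq:system} with $\tau(j,\sigma)$ and $c_{j,\sigma}$. Sorting the scales by the value of $\tau(j,\sigma)$, we write $(a^{\sigma,\eta})_\eta$ as a combination of $L+1$ systems. The coefficients add up to at most $(L+1)^{1/2}(\sum_jc_{j,\sigma}^2)^{1/2}$. Do the same with $\check b$, and apply the Cauchy--Schwarz inequality in $\sigma$.
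\end{proof}

We can now show that averaged traces depend only on $\Phi$, in which the positions have been summed out.

\begin{proposition}\label{prop:trace}
For each $k$ there is a scalar family $\zeta=(\zeta_{i,j,\beta})$ with $\Vert\zeta\Vert_\infty\lesssim1$ such that, for all $\ell$ and all $\ell$-systems $(a^\iota)$ and $(\check b^\iota)$ of lag $0$,
\[
\Big|\frac1m\sum_{\iota=1}^m\Big(T_{kk}(b^\iota,a^\iota)-\langle\zeta,\Phi(b^\iota,a^\iota)\rangle\Big)\Big|\lesssim\frac1{t_\ell}.
\]
\end{proposition}

\begin{proof}
Put $F=T_{kk}$. Call $\gamma=(\beta,\omega,n)$ \textit{odd} if $n$ is odd. In that case let $e_\gamma\in\EE$ be its unit vector and put $e_\gamma'=e_\gamma-e_{(\beta,\omega,n-1)}$. Let
\[
\chi_{ij}(\gamma)=\langle W_i^*(e_\gamma'\otimes\ee_k),TW_j^{-1}(e_\gamma\otimes\ee_k)\rangle,
\]
and let $\mu_{ij}(\beta)$ be the average of $\chi_{ij}$ over the odd points with first coordinate $\beta$. Define
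\[
\Lambda_p(b,a)=\sum_{i,j}\sum_{\beta\in B_p}\mu_{ij}(\beta)\langle b_i,1_\beta a_j\rangle,\qquad
F_p=\Pi_{\ge p}F\Pi_{\ge p}-\Lambda_p-\Av_{p+1}F.
\]

\textit{Step 1: $|F_p|_p\lesssim t_p^{-3}$.} Put $\theta=t_p^{-11}$. Lemma~\ref{lem:comm}, applied to $g_6$, gives $|\Pi_pF\Pi_{>p}|_p+|\Pi_{>p}F\Pi_p|_p\lesssim\theta$. With \eqref{eq:module} it also gives $|g^{-1}Fg-F|_p\lesssim N\theta$ for every word $g$ of length $N$ in $g_1^{\pm1},\dots,g_5^{\pm1}$. On the blocks beyond the $p$-th, each map used in $\Av_{p+1}$ is such a word of length at most $8L_{p+1}$: treat the first bit, shift, repeat, and finally shift back. Hence
\[
|\Av_{p+1}F-\Pi_{>p}F\Pi_{>p}|_p\lesssim L_{p+1}\theta.
\]

Let $\rho_{u,n}$ restrict to the points of $\Gamma_p$ with position $n$ and move them to position $u$. It is a word of length at most $2^{p+1}$ in $2^{p+1}g_7$ and $2^{p+1}g_8$, and all its subwords have norm at most $2^{p+1}$. So $|F\rho_{u,n}-\rho_{u,n}F|_p\lesssim2^{4p}\theta$. For odd $u$ we have $\sum_n(\rho_{n,u}-\rho_{n,u-1})\rho_{u,n}=\Pi_p$. Therefore
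\[
G=2^{1-p}\sum_{u\text{ odd}}\sum_n(\rho_{n,u}-\rho_{n,u-1})F\rho_{u,n}
\]
satisfies $|G-\Pi_pF\Pi_p|_p\lesssim2^{6p}\theta$. Average $g^{-1}Gg$ over the maps $g$ on $\Gamma_p$ that multiply by a Walsh character of $(\beta,\omega)$ and then translate $\omega$. The characters remove the interaction between different values of $(\beta,\omega)$, and the translations average over $\omega$. So the result is $\Lambda_p$. These maps are words of length $\lesssim pL_p\le L_{p+1}$, whence
\[
|\Lambda_p-\Pi_pF\Pi_p|_p\lesssim(2^{6p}+L_{p+1})\theta.
\]
By \eqref{eq:L}, $2^{6p}+L_{p+1}\lesssim t_p^8$, and Step 1 is complete.

\textit{Step 2: telescoping.} The operation $\Av_p$ fixes $\Lambda_p$ and $\Av_{p+1}F$. So $\Av_pF=\Av_pF_p+\Lambda_p+\Av_{p+1}F$, and
\[
\Pi_{\ge\ell}F\Pi_{\ge\ell}=F_\ell+\sum_{p>\ell}\Av_pF_p+\sum_{p\ge\ell}\Lambda_p.
\]
The sums are finite on each pair of strings. The members of a system of lag $0$ have $J$-norm at most $1$. Hence, by Lemma~\ref{lem:split} and Step 1,
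\[
\Big|\frac1m\sum_\iota\Big(F-\sum_{p}\Lambda_p\Big)(b^\iota,a^\iota)\Big|\lesssim t_\ell^{-3}+\sum_{p>\ell}L_pt_p^{-3}\lesssim\frac1{t_\ell}.
\]

\textit{Step 3: the multipliers.} Fix $i$ and $j$, and put $n=\min\{i,j\}$. Let $A$ be a set of at most $4^n$ odd points, and let $|\varepsilon_\gamma|=1$ for $\gamma\in A$. Then
\[
J_n\Big(\sum_{\gamma\in A}\varepsilon_\gamma e_\gamma\Big)\le2^{n+1},\qquad J_n^\#\Big(\sum_{\gamma\in A}\varepsilon_\gamma e_\gamma'\Big)\le2^{n+1}.
\]
For the second bound, note that $e_\gamma'=D_n^*e_\gamma$ unless $D_n=I$ on the block of $\gamma$. By \eqref{eq:steps}, passing from the scales $i$ and $j$ to the scale $n$ costs a factor $\lesssim(1+|i-j|)^r$. Averaging over signs we get
\[
\sum_{\gamma\in A}|\chi_{ij}(\gamma)|\le M_{ij}4^n,\qquad M_{ij}=C(1+|i-j|)^r,
\]
with $C$ absolute. So $|\chi_{ij}|$ exceeds $M_{ij}$ at fewer than $4^n$ points, and its sum over those points is at most $M_{ij}4^n$. It follows that $\mu_{ij}=\mu_{ij}'+\mu_{ij}''$, where
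\[
|\mu_{ij}'|\le M_{ij},\qquad\sum_{(\beta,\omega,u)\in\Gamma}|\mu_{ij}''(\beta)|\le2M_{ij}4^n.
\]
Put $\zeta_{i,j,\beta}=(1+|i-j|)^{-r}\mu_{ij}'(\beta)$. Let $(c_j)$ and $(c_i')$ be the sequences in \eqref{eq:system} for $(a^\iota)$ and $(\check b^\iota)$. Pointwise, $\sum_\iota|b_i^\iota||a_j^\iota|\le2^{1-i-j}c_i'c_j$. So the total contribution of $\mu''$ to $\frac1m\sum_{\iota,p}\Lambda_p(b^\iota,a^\iota)$ is at most
\[
\frac4m\sum_{i,j}M_{ij}2^{-|i-j|}c_i'c_j\lesssim\frac1m\le\frac1{t_\ell}.\qedhere
\]
\end{proof}

\section{Cutting separated sequences}\label{sec:cut}

\noindent A sequence $(y_u)_{u=1}^n$ in a normed space is \textit{$\delta$-separated} if, for each $c<n$, the convex hulls of $\{y_u\colon u\le c\}$ and $\{y_u\colon u>c\}$ are at distance at least $\delta$. A sequence in $\XX$ is \textit{$(M,\varepsilon)$-cuttable} if for each $c<n$ there is an operator $T$ on $\XX$ with $\Vert T\Vert\le M$ and
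\[
\Vert(T-I)(y_u-y_v)\Vert\le\varepsilon\quad(u,v\le c),\qquad\Vert T(y_u-y_v)\Vert\le\varepsilon\quad(u,v>c).
\]
Both properties pass to translates and to sequences of successive convex combinations. The unit ball of $\XX$ contains arbitrarily long $\delta$-separated sequences for some $\delta>0$. Nevertheless, the following holds.

\begin{theorem}\label{thm:nocut}
For all $M,\delta>0$ there are $n$ and $\varepsilon>0$ such that the unit ball of $\XX$ contains no $\delta$-separated $(M,\varepsilon)$-cuttable sequence of length $n$.
\end{theorem}

To apply Section~\ref{sec:traces} we must extract systems from arbitrary sequences. We write $z_A=|A|^{-1}\sum_{u\in A}z_u$. A seminorm is \textit{Hilbertian} if it comes from a positive semidefinite real bilinear form.

\begin{lemma}\label{lem:ramsey}
Given $N$ and $\theta>0$ there is $n$ with the following property. Let $z_1,\dots,z_n$ be vectors, and let $|\cdot|_1,\dots,|\cdot|_n$ be Hilbertian seminorms with $|z_u|_v\le1$ for all $u,v$. Then there are nonempty sets $A_1<\dots<A_N$ such that $|z_A-z_{A'}|_v\le\theta$ whenever $v\in A_1\cup\dots\cup A_N$ and $A$, $A'$ are two of these sets lying on the same side of $v$.
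\end{lemma}

\begin{proof}
Let $\eta>0$. By Ramsey's theorem for triples we can pass to a long subsequence on which $\langle z_u,z_{u'}\rangle_v$ is within $\eta$ of one constant for $v<u<u'$, and within $\eta$ of another for $u<u'<v$. Take successive sets of equal size $s$ in it. Expanding the square gives $|z_A-z_{A'}|_v^2\le4\eta+4/s$.
\end{proof}

For strings $a$ and $f$ put $\Theta(a,f)=\sum_j\Theta_j(a,f)$, where
\[
\Theta_j(a,f)=\sum_\gamma\big(|a_j(\gamma)|+|a_j(\gamma^-)|\big)\,|D_jf_j(\gamma)|
\]
and $\gamma^-$ refers to $j$-segments. This measures the size of $a$ at the places where $f$ varies.

\begin{lemma}\label{lem:disjoint}
Let $(d^\iota)$ be finitely many strings with $\sum_{\iota\ne\kappa}\Theta(d^\iota,d^\kappa)<\theta^2$. Then there are numbers $\theta_j>0$ with $\sum_j\theta_j^2\le\theta^2$, and strings $\tilde d^\iota$, such that for each $j$ the functions $\tilde d_j^\iota$ are disjointly supported and
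\[
|\tilde d_j^\iota|\le|d_j^\iota|,\qquad J_j(\tilde d_j^\iota)\le J_j(d_j^\iota)+\theta_j,\qquad K_j(d_j^\iota-\tilde d_j^\iota)\le4\theta_j.
\]
\end{lemma}

\begin{proof}
Choose $\theta_j>0$ with $\theta_j^2\ge\sum_{\iota\ne\kappa}\Theta_j(d^\iota,d^\kappa)$ and $\sum_j\theta_j^2\le\theta^2$. Let $\cl(z,\lambda)$ be the scalar of modulus at most $\lambda$ that is nearest to $z$. Both $\cl(z,\lambda)$ and $z-\cl(z,\lambda)$ are $1$-Lipschitz in each variable. Fix $j$ and $\iota$, and put
\[
d=d_j^\iota,\qquad s=\sum_{\kappa\ne\iota}|d_j^\kappa|,\qquad\eta=2^{-j}\theta_j,\qquad\tilde d_j^\iota=d-\cl(d,\eta+s).
\]
Where $\tilde d_j^\iota\ne0$ we have $|d|>s$, so the supports are disjoint.

Let $G$ be the set of $\gamma$ such that $|d|>\eta$ at $\gamma$ or at $\gamma^-$. Define $H$ in the same way with $s$ in place of $|d|$. Then
\[
\sum_G|D_js|+\sum_H|D_jd|\le\theta_j^2/\eta=2^j\theta_j.
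\]
The function $|D_j\tilde d_j^\iota|$ vanishes off $G$ and is at most $|D_jd|+|D_js|$. This gives the bound for $J_j$. Next, write $\cl(d,\eta+s)=u+v$ with $v=\cl(d,\eta+\min\{s,\eta\})$. Then $\Vert v\Vert_\infty\le2\eta$, and $u$ vanishes unless $|d|>\eta$ and $s>\eta$. So $|D_ju|$ vanishes off $G\cap H$ and is at most $2|D_jd|+2|D_js|$. This gives the bound for $K_j$.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $\ell\in\NN$, $m=4^{L_\ell}$ and $\varepsilon>0$. There is $n$ with the following property. Let $a_u^h$ and $b_u$ $(1\le u\le n$, $1\le h\le r)$ be strings with $\Vert a_u^h\Vert_J\le1$ and $\Vert\check b_u\Vert_J\le1$. Then there are nonempty sets
\[
A_1<H_1<A_1'<H_1'<A_2<\dots<A_{2m}'<H_{2m}'
\]
such that $a^{h,\iota}=a^h_{H_\iota'}-a^h_{H_\iota}$ and $b^\iota=b_{A_\iota'}-b_{A_\iota}$ satisfy:
\begin{itemize}
\item[(a)] For all $h,\iota,\kappa$,
\[
\Vert\Phi(b_{A_\iota},a^{h,\iota})\Vert_1\le\varepsilon,\qquad\Vert\Phi(b^\iota,a^{h,\iota})-\Phi(b^\kappa,a^{h,\kappa})\Vert_1\le\varepsilon.
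\]
\item[(b)] If $(d^\iota)$ is one of the families $(a^{h,\iota})_\iota$ or $(\check b^\iota)_\iota$, there are strings $\tilde d^\iota$ with $\Vert d^\iota-\tilde d^\iota\Vert_K\le\varepsilon$ such that $(\tilde d^\iota/C)_{\iota\le m}$ and $(\tilde d^\iota/C)_{\iota>m}$ are $\ell$-systems of lag $0$. Here $C$ is absolute.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R$ as in Lemma~\ref{lem:pairing} for $\varepsilon/100$. Define $c_u\in\ell_2$ by $c_u(j)=J_j(\check b_{u,j})+\sum_hJ_j(a^h_{u,j})$, and put $z_u=(a_u^1,\dots,a_u^r,b_u,c_u)$. Call a pair $(j,\gamma)$ with $\gamma\in\Gamma_p$ \textit{inactive} if $\nu_p(j)<\ell$. For each $v$ consider the following seminorms of $(a^1,\dots,a^r,b,c)$:
\begin{itemize}
\item[(i)] $\sum_{|i-j|\le R}\langle|b_{v,i}|,|a_j^h|\rangle$ and $\sum_{|i-j|\le R}\langle|(D_i^*)^{-1}b_i|,|D_ia^h_{v,j}|\rangle$;
\item[(ii)] $\Theta(a^h,a_v^h)$ and $\Theta(\check b,\check b_v)$;
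\item[(iii)] $\Vert c\Vert_2$, and the $\ell_2$-norms of $a^h$ and $\check b$ over the inactive pairs.
\end{itemize}
Those in (i) and (ii) have the form $\sum_j2^j\int|f_j|\,d\mu_j$, where $f$ is $a^h$ or $\check b$. Here the $\mu_j$ are positive measures on $\Gamma$, and $\sum_j\Vert\mu_j\Vert^2\le C_R^2$ with $C_R$ depending only on $R$. Such a seminorm is at most
\[
C_R\Big(\sum_j4^j\int|f_j|^2\,\frac{d\mu_j}{\Vert\mu_j\Vert}\Big)^{1/2},
\]
which is Hilbertian and does not exceed $C_R\Vert f\Vert_J$. Those in (iii) are Hilbertian. If $f\in\EE$ is supported on points that are inactive at scale $j$, then $\Vert f\Vert_1\le2^\ell\Vert D_jf\Vert_1$, so $\Vert f\Vert_2^2\le2^\ell J_j(f)^2$.

Thus, for each $v$, all these seminorms are dominated by one Hilbertian seminorm whose values at the $z_u$ are bounded in terms of $R$ and $\ell$. Apply Lemma~\ref{lem:ramsey} with $N=8m+1$ and discard the first set. We obtain the required $8m$ sets. For any two of them, $A$ and $A'$, the seminorms (iii) of $z_A-z_{A'}$ are as small as we wish. So are (i) and (ii) when $v$ belongs to a third set and $A$, $A'$ lie on the same side of it.

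(a) Fix $h$ and write $[A,H]=\Phi(b_A,a_H^h)$. The seminorms (i) dominate the $\ell_1$-norms of the parts of $\Phi(b_v,a^h)$ and $\Phi(b,a_v^h)$ with $|i-j|\le R$. Hence $[A,H]$ changes by at most $\varepsilon/10$ when one of the two sets is moved without crossing the other. This gives the first estimate. If $A<H<A'<H'$, we can pass from $[A,H]$ to $[A',H']$ through $[A,H']$. If $H<A<H'<A'$, we can pass through $[A',H]$. Applying this to the four terms of $\Phi(b^\iota,a^{h,\iota})$ gives the second estimate.

(b) Let $c$ be the pointwise maximum of the averages $c_A$ over our sets. By (iii), $\Vert c\Vert_2\le r+2$. Also $J_j(d_j^\iota)\le2c(j)$. Delete the inactive part of each $d^\iota$. This increases neither $J_j$ nor $\Theta$, and it leaves admissible strings supported on the blocks $p\ge\ell$. Splitting $f\in\EE$ at height $2^{-j}\Vert f\Vert_2$ shows that $K_j(f)\le3\Vert f\Vert_2$. So, by (iii), the deleted part has arbitrarily small $K$-norm. By (ii), and since $\Theta$ is subadditive in its second variable, $\Theta(d^\iota,d^\kappa)$ is arbitrarily small for $\iota\ne\kappa$. Lemma~\ref{lem:disjoint} now gives strings that satisfy \eqref{eq:system} with $\tau=0$ and $2c(j)+\theta_j$ in place of $c_j$.
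\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocut}]
Call $k$ \textit{bad} if there are $M,\delta>0$ such that, for all $n$ and $\varepsilon>0$, the unit ball of $\XX_k$ contains a $\delta$-separated $(M,\varepsilon)$-cuttable sequence of length $n$. We must show that $r$ is not bad. Suppose it is, and let $k\ge1$ be the least bad integer, with constants $M$ and $\delta$.

We first show that, after decreasing $\delta$, the sequences can be taken $\delta$-separated in $\XX/\XX_{k-1}$. As in the construction of spreading models, Ramsey's theorem and a diagonal argument give $\delta$-separated $(M,1/n)$-cuttable sequences $(y_u^n)_{u=1}^n$ in the unit ball of $\XX_k$ such that, for each finite scalar sequence $\alpha$, the limit
\[
\mathcal N(\alpha)=\lim_n\dist\Big(\sum_s\alpha_sy^n_{u_s},\XX_{k-1}\Big)
\]
exists uniformly in $u_1<u_2<\cdots$. Let $\delta'$ be the infimum of $\mathcal N(\alpha,-\alpha')$ over all probability vectors $\alpha$ and $\alpha'$.

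Suppose $\delta'=0$. Given $N$ and $0<\varepsilon<\delta/4$, pick $\alpha$ and $\alpha'$ with $\mathcal N(\alpha,-\alpha')<\varepsilon$. For large $n$ form successive convex combinations $w_1,\dots,w_N$ of $(y_u^n)$ with coefficients $\alpha$, followed by a combination $w$ with coefficients $\alpha'$. There are $y_u'\in\XX_{k-1}$ with $\Vert w_u-w-y_u'\Vert<\varepsilon$. They have norm at most $3$, are $\delta/2$-separated, and are $(M,1/n+2(M+1)\varepsilon)$-cuttable. So $k-1$ is bad, which is absurd. Hence $\delta'>0$. By compactness of the simplex, for each $N$ and all large $n$ the sequence $(y_u^n)_{u=1}^N$ is $\delta'/2$-separated in $\XX/\XX_{k-1}$. We rename $\delta'/2$ as $\delta$.

Now fix $\ell$, let $\varepsilon>0$, and let $m$ and $n$ be as in Lemma~\ref{lem:extract}. Below, $o(1)$ denotes quantities that tend to $0$ with $\varepsilon$. Take an $(M,\varepsilon)$-cuttable sequence $(y_u)_{u=1}^{n+1}$ in the unit ball of $\XX_k$ that is $\delta$-separated in $\XX/\XX_{k-1}$. After a small perturbation, and halving $\delta$, we may assume that it is finitely supported. By the Hahn--Banach theorem there are functionals $\psi_v$ of norm at most $1$ that vanish on $\XX_{k-1}$ and satisfy
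\[
\operatorname{Re}\psi_v(y_{u'}-y_u)\ge\delta,\qquad u\le v<u'.
\]
Restricting them to finitely many blocks, we may assume that $\psi_v\in\EE^r$. By Lemma~\ref{lem:rep}, $y_u=\sum_{h\le k}U_ha_u^h$, and $\psi_v$ agrees with $U_k^\#b_v$ on $\XX_k$, where $\Vert a_u^h\Vert_J\lesssim1$ and $\Vert\check b_v\Vert_J\lesssim1$. Apply Lemma~\ref{lem:extract} to these strings, divided by an absolute constant, and put
\[
f^\iota=y_{H_\iota'}-y_{H_\iota}=\sum_{h\le k}U_ha^{h,\iota},\qquad\psi^\iota=U_k^\#b^\iota.
\]
We have $\operatorname{Re}\psi_{A_\iota'}(f^\iota)\ge\delta$. By \eqref{eq:pair} and Lemma~\ref{lem:extract}(a), $\psi_{A_\iota}(f^\iota)=o(1)$. So $\operatorname{Re}\psi^\iota(f^\iota)\ge\delta-o(1)$.

Let $T$ cut the sequence at $c=\max H_m'$. Then $\Vert Tf^\iota-f^\iota\Vert\le\varepsilon$ for $\iota\le m$, and $\Vert Tf^\iota\Vert\le\varepsilon$ for $\iota>m$. Therefore
\begin{equation}\label{eq:gap}
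\Big|\sum_{h\le k}\Big(\frac1m\sum_{\iota\le m}T_{kh}(b^\iota,a^{h,\iota})-\frac1m\sum_{\iota>m}T_{kh}(b^\iota,a^{h,\iota})\Big)\Big|\ge\delta-o(1).
\end{equation}
Replace the strings by the approximations given in Lemma~\ref{lem:extract}(b). The differences have $J$-norm $\lesssim1$ and $K$-norm $o(1)$. By Lemmas~\ref{lem:rep}(c) and~\ref{lem:pairing}, this changes each $T_{kh}(b^\iota,a^{h,\iota})$ by $o(1)$, and each $\Phi(b^\iota,a^{k,\iota})$ by $o(1)$ in $\ell_1$.

By Lemma~\ref{lem:comm}, the terms of \eqref{eq:gap} with $h<k$ are now $\lesssim M/t_\ell$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:extract}(a), the term with $h=k$ is $\lesssim M/t_\ell+o(1)$. Letting $\varepsilon\to0$ we obtain $\delta\lesssim M/t_\ell$. This is false for large $\ell$.
\end{proof}

\section{Bases, ergodic averages and superreflexivity}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
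By Proposition~\ref{prop:basis}, only the estimates remain. Fix $K\ge1$, and let $N\ge2$ be the length given by Theorem~\ref{thm:nocut} for $M=K$ and $\delta=1/(2K^2)$. We claim that every $K$-chain of length $N$ satisfies
\begin{equation}\label{eq:half}
\min_n\Vert P_nf\Vert\le\tfrac12\Vert f\Vert,\qquad\min_n\Vert P_n^*f^*\Vert\le\tfrac12\Vert f^*\Vert,\qquad f\in\XX,\ f^*\in\XX^*.
\end{equation}
Put $T_c=P_1+\dots+P_c$. If the first inequality fails for a unit vector $f$, put $y_n=T_nf/K$. If the second fails for a unit functional $f^*$, choose $z_n$ in the unit ball with $f^*(P_nz_n)=1/2$, and put $y_n=P_nz_n/K$. In both cases the operators $T_c$ show that $(y_n)$ is $(K,0)$-cuttable. It is also $\delta$-separated, as we see by applying $P_{c+1}$ in the first case and $f^*\circ T_c$ in the second. This proves \eqref{eq:half}.

Grouping consecutive projections of a $K$-chain gives a $K$-chain. So, by induction, \eqref{eq:half} holds with $2^{-s}$ in place of $1/2$ for chains of length $N^s$. Now take any $K$-chain, and suppose that $\Vert P_nf\Vert\ge\lambda$ for at least $N^s$ indices $n$. Split the chain into $N^s$ intervals, each containing one such index. The projection onto one of the intervals shrinks $f$ by the factor $2^{-s}$, so $\lambda\le K2^{-s}\Vert f\Vert$. Hence the $u$-th largest of the numbers $\Vert P_nf\Vert$ is at most $2Ku^{-2/q}\Vert f\Vert$, where $q=2\log_2N$. The same argument works in $\XX^*$. Thus, for some $C$,
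\[
\Big(\sum_n\Vert P_nf\Vert^q\Big)^{1/q}\le C\Vert f\Vert,\qquad\Big(\sum_n\Vert P_n^*f^*\Vert^q\Big)^{1/q}\le C\Vert f^*\Vert.
\]
The first inequality, applied to $\sum_nP_nf$, is the lower estimate. The upper one follows from the second inequality, H\"older's inequality and the identity $f^*(\sum_nP_nf)=\sum_n(P_n^*f^*)(P_nf)$. A basis of a complemented subspace gives $K$-chains of rank-one projections for some fixed $K$, which yields the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
For $n\le n'$ we have
\[
\Vert A_n-A_{n'}\Vert\le2M(1-n/n'),\qquad\Vert A_nA_{n'}-A_{n'}\Vert\le2Mn/n'.
\]
Suppose the statement fails for some $M$ and $\varepsilon$ and for all $N$. The first inequality gives $n_u/n_u'\le1-\varepsilon/(2M)$. So, given $\theta>0$, we may discard pairs and assume that $n_u'\le\theta n_{u+1}$ for all $u$, with $N$ still arbitrarily large. Put
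\[
y_u=A_{n_{2u}}f/M,\qquad T_c=I-A_{n_{2c+1}},\qquad R_c=A_{n_{2c+1}}-A_{n_{2c+1}'}.
\]
By the second inequality the following hold up to errors of norm at most $4\theta$. If $u\le c$, then $T_cy_u=y_u-A_{n_{2c+1}}f/M$ and $R_cy_u=R_cf/M$. If $u>c$, then $T_cy_u=R_cy_u=0$. Since $\Vert R_cf\Vert\ge\varepsilon$ and $\Vert R_c\Vert\le2M$, for small $\theta$ the sequence $(y_u)$ is $\varepsilon/(4M^2)$-separated and $(M+1,8\theta)$-cuttable. This contradicts Theorem~\ref{thm:nocut}.
\end{proof}

In an $\ell_2$-sum, conditional expectations supply the cuts that $\XX$ lacks. The last proof combines them with Zippin's device \cite{Z} for inserting a vector into a basis, and with the pairing of a sequence and its partial sums used in \cite{AAW}.

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
If $\YY$ is superreflexive then so is $\ell_2(\YY)$, and Theorem~\ref{thm:GJ} applies. Assume that $\YY$ is not superreflexive. In what follows, all bounds are independent of $n$.

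By the finite tree property \cite{J2}, for each $n$ there is a bounded $\YY$-valued dyadic martingale of length $n$ whose differences $f_1,\dots,f_n$ are pointwise bounded below in norm. Applying a partial sum projection, we may assume that it takes values in the span $\YY_n$ of an initial segment of the basis. The conditional expectations decompose $Z_n=L_2(\{-1,1\}^n;\YY_n)$ monotonically into the constants and $n$ spaces of martingale differences. Each of these is isometric to an $\ell_2$-sum of copies of $\YY_n$, so it has a normalized basis with bounded constant.

For unit vectors $x$ and $y$ in any normed space there is a functional $\varphi$ with $\Vert\varphi\Vert\le1$ and $|\varphi(x)|,|\varphi(y)|\ge1/3$: take a norming functional of $x$, one of $y$, or their mean. The map $I+\varphi\otimes(y-x)/\varphi(x)$ sends $x$ to $y$, and both it and its inverse have norm at most $7$. So the basis of the $u$-th difference space can be chosen to start with $f_u$. Concatenating, we get a semi-normalized basis of $Z_n$ with bounded constant that contains $f_1,\dots,f_n$ in this order. Let $f_1^*,\dots,f_n^*$ be their coordinate functionals.

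The sums $s_u=f_1+\dots+f_u$ are bounded, and $f_1^*(s_u)=1$. Replacing each $f_u$ by $s_u$ gives a second basis of $Z_n$ with bounded constant, since each partial sum projection changes by at most one operator of the form $f_{u+1}^*\otimes s_u$. Interlace the two bases in $Z_n\oplus Z_n$, and replace each adjacent pair $(f_u,0),(0,s_u)$ by $(f_u,s_u),(0,s_u)$. The basis constant remains bounded. The coordinate projection onto the $n$ vectors $(0,s_u)$ maps $(s_n,0)$ to $(0,-\sum_us_u)$, and $f_1^*(\sum_us_u)=n$. So its norm is at least a fixed multiple of $n$.

Hence $Z=(\bigoplus_nZ_n\oplus Z_n)_{\ell_2}$ has a basis with $k_m\approx m$. It is isomorphic to a complemented subspace of $\ell_2(\YY)$, so Pe{\l}czy\'nski's decomposition method shows that $\ell_2(\YY)$ is isomorphic to $\ell_2(\YY)\oplus Z$. It remains to interlace the basis of $Z$ with the natural basis of $\ell_2(\YY)$.
\end{proof}

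\begin{remark}
Theorem~\ref{thm:main} concerns arbitrary Schauder bases. For quasi-greedy bases of $\XX$ it does not improve on the general bound $k_m=O(\log m)$, and we make no claim about the quasi-greedy version of the problem \cite[Question A]{AADK1}.
\end{remark}

\end{document}
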